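\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newenvironment{proof}{\vspace{8pt}
\noindent{\em Proof}: }{{\hfill {\large $\Box$}} \vspace{8pt}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Second Moment Bound on Matching Families in $\mathbb{Z}_{pq}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chee, Ling, Wang and Zhang proved that every {\em matching family} in $\Z_{pq}^n$ has size $O((pq)^{0.625n+0.125})$ when $n$ is fixed and the distinct primes $p,q$ tend to infinity with $p/q\rightarrow 1$. We give a short, self-contained proof. It rests on one estimate, for the variance of the number of vectors in the family that are orthogonal to a random vector. The resulting bound, $8(q/p)^{n/8}(pq)^{0.625n}$, is slightly stronger and holds for all $n$ and all primes $p<q$. We also show that replacing the variance by a character sum gives $6(pq)^{n/2}$, the order of magnitude conjectured by Dvir, Gopalan and Yekhanin.
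\end{abstract}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{L}{\sc ocally Decodable Codes.}
A code is {\em locally decodable} if each message symbol can be recovered, with high probability, from a few randomly chosen positions of a corrupted codeword \cite{KT00}. Yekhanin \cite{Yek08} and Efremenko \cite{Efr09} built short codes of this kind from vectors with a prescribed pattern of orthogonality. In their framework, $k$ pairs of such vectors in $\Z_m^n$ encode $k$ symbols into $m^n$ symbols, so an upper bound on $k$ limits the rate of the code.

{\sc Matching Families.}
Write $[k]=\{1,\ldots,k\}$, and write $\ip{\bu}{\bv}$ for the dot product on $\Z_m^n$.

\begin{definition}
{\em (Matching Family)}
A {\em matching family} of {\em size} $k$ in $\Z_m^n$ is a list of pairs $(\bu_i,\bv_i)_{i\in[k]}$ of vectors in $\Z_m^n$ such that $\ip{\bu_i}{\bv_j}=0$ if and only if $i=j$.
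\end{definition}

The maximum size is denoted by $k(m,n)$. We allow $m=1$, for which $k(1,n)=1$.

{\sc Bounds.}
For fixed $m$ with at least two distinct prime factors, the set systems of Grolmusz \cite{Gro00} show that $k(m,n)$ is superpolynomial in $n$. We are concerned with the opposite regime, where $n$ is fixed and $m$ grows. Dvir {\it et al.}~\cite{DGY11} proved $k(p,n)=O(p^{n/2})$ for primes $p$ and conjectured the same bound for all moduli. For $m=pq$, with distinct primes $p,q$ such that $p\rightarrow\infty$ and $p/q\rightarrow1$, their results give $O(m^{0.75n})$. The main theorem of Chee {\it et al.}~\cite[Theorem III.4]{CLWZ13} lowers this to
\begin{equation}
\label{eqn:target}
k(m,n)=O(m^{0.625n+0.125})
\end{equation}
for every fixed $n$.

Using Fourier analysis, Bhowmick {\it et al.}~\cite{BDL14} obtained $k(m,n)\leq m^{n/2+O(\log m)}$ for all $m$. Dvir and Hu \cite{DH13} refined their method to get $100m^{n/2+8.47}$, and $100m^{n/2+4+o(1)}$ for squarefree $m$. The last bound implies (\ref{eqn:target}) when $n\geq 32$, but not in smaller dimensions.

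{\sc Our Results.}
We prove that
\begin{equation*}
k(m,n)\leq 8(q/p)^{n/8}m^{0.625n}
\end{equation*}
for all $n\geq1$ and all $m=pq$ with primes $p<q$ (Theorem~\ref{thm:main}). This contains (\ref{eqn:target}) in every dimension. The proof needs only the Chinese remainder theorem and elementary probability. In particular, the bound for prime moduli is proved along the way. A separate short argument, on which the proof of (\ref{eqn:target}) does not depend, gives $k(m,n)\leq 6m^{n/2}$ for the same moduli (Theorem~\ref{thm:half}).

{\sc Our Techniques.}
We first arrange that no vector of the family vanishes modulo $p$ or $q$. Let $Z$ be the number of $\bu_i$ orthogonal to a uniformly random $\bx\in\Z_m^n$. Its mean is $k/m$, but it equals $1$ whenever $\bx$ is a unit multiple of some $\bv_j$. A large family therefore forces a large variance. On the other hand, the events $\ip{\bu_i}{\bx}=0$ and $\ip{\bu_j}{\bx}=0$ are independent unless $\bu_i$ and $\bu_j$ are proportional modulo $p$ or $q$. Such pairs are rare, because vectors that are proportional modulo one prime give a matching family modulo the other. So the variance is small, and this bounds $k$.

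{\sc Related Work.}
The closest argument is that of \cite{CLWZ13}. We take from it the observation on proportional vectors \cite[Lemma III.5]{CLWZ13}, which we reprove as Lemma~\ref{lem:class}. A second moment also appears there. It is computed, for a subfamily of a chosen size, in an explicit eigenbasis of a tensor product of projective graphs. It is then maximized by an exchange algorithm and converted into an expansion bound, and sixteen types of pairs are accounted for at the end.

Three changes remove these steps. Bounding covariances one pair at a time replaces the eigenbasis and the maximization. Using the value $Z=1$ for the whole family replaces the subfamily and the expansion bound. Modifying the vectors that vanish modulo a prime (Lemma~\ref{lem:primitive}) replaces the types.

Bounding a variance by counting dependent pairs is a textbook device \cite[Chapter 4]{AS}. Murphy and Petridis \cite{MP16} showed that a direct second moment computation can replace eigenvalues in incidence bounds over finite fields. For prime $m$, our Lemma~\ref{lem:variance} is essentially their computation.

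{\sc Organization.}
Section~\ref{sec:classes} contains two lemmas on reduction modulo a divisor of $m$. Section~\ref{sec:main} gives the variance estimate and completes the proof of (\ref{eqn:target}). Section~\ref{sec:con} gives the improvement to the exponent $n/2$.

\section{Primitive Vectors and Equivalence Classes}
\label{sec:classes}

From now on $m>1$ is squarefree, $r$ denotes a prime, and $\varphi$ is Euler's function. Only the cases where $m$ has one or two prime factors are needed.

A vector $\bv\in\Z_m^n$ is {\em primitive} if it is nonzero modulo every $r\mid m$. Its multiples $\lambda\bv$, $\lambda\in\Z_m$, are then distinct, since $\lambda\bv$ determines $\lambda$ modulo every $r\mid m$. For $d\mid m$, two vectors $\bu,\bu'$ are {\em equivalent modulo $d$} if $\bu\equiv\lambda\bu'\pmod d$ for some unit $\lambda\in\Z_d^*$.

\begin{lemma}
\label{lem:primitive}
If $n\geq2$, then some matching family of size $k(m,n)$ in $\Z_m^n$ consists of primitive vectors.
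\end{lemma}

\begin{proof}
Take a family of maximum size, and suppose that $\bu_i\equiv{\bf 0}\pmod r$ for some $r\mid m$. For $j\neq i$, the product $\ip{\bu_i}{\bv_j}$ is zero modulo $r$, so it is nonzero modulo $m/r$. Keep $\bu_i$ unchanged modulo $m/r$, and replace it modulo $r$ by a nonzero vector orthogonal to $\bv_i$. Such a vector exists because $n\geq2$. The result is still a matching family. Repeat this until every $\bu_i$ is primitive, and then treat the $\bv_i$ in the same way.
\end{proof}

\begin{lemma}
\label{lem:class}
Let $(\bu_i,\bv_i)_{i\in[k]}$ be a matching family in $\Z_m^n$ and let $d\mid m$. Each equivalence class modulo $d$ contains at most $k(m/d,n)$ of the $\bu_i$. The same holds for the $\bv_i$.
\end{lemma}

\begin{proof}
If $\bu_i\equiv\lambda\bu_j\pmod d$, then
\begin{equation*}
\ip{\bu_i}{\bv_j}\equiv\lambda\ip{\bu_j}{\bv_j}\equiv0\pmod d,
\end{equation*}
so $\ip{\bu_i}{\bv_j}$ vanishes modulo $m/d$ exactly when it vanishes modulo $m$. The pairs whose first vector lies in a given class thus form a matching family in $\Z_{m/d}^n$. The claim for the $\bv_i$ is symmetric.
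\end{proof}

\section{Main Result}
\label{sec:main}

We prove one inequality and apply it twice, first to a prime and then to a product of two primes.

\subsection{A Variance Estimate}

\begin{lemma}
\label{lem:variance}
{\em (Variance Lemma)}
Let $n\geq2$, $k=k(m,n)$ and $D=\sum_{r\mid m}k(m/r,n)$, the sum being over primes. Then
\begin{equation}
\label{eqn:variance}
(k-m)^2\leq\frac{m}{\varphi(m)}\,Dm^n.
\end{equation}
\end{lemma}

\begin{proof}
Take a family $(\bu_i,\bv_i)_{i\in[k]}$ as in Lemma~\ref{lem:primitive}. Choose $\bx\in\Z_m^n$ uniformly at random, so that its residues modulo the primes $r\mid m$ are uniform and independent. Let $Z_i$ be the indicator of the event $\ip{\bu_i}{\bx}=0$, and let $Z=\sum_iZ_i$. Since $\bu_i$ is primitive, $\E[Z_i]=\prod_{r\mid m}r^{-1}=1/m$. Hence $\E[Z]=k/m$.

If $\bu_i$ and $\bu_j$ are inequivalent modulo every $r\mid m$, then they are linearly independent over each field $\Z_r$. In this case $\E[Z_iZ_j]=1/m^2$, and so ${\rm Cov}(Z_i,Z_j)=0$. By Lemma~\ref{lem:class}, at most $kD$ ordered pairs $(i,j)$ remain, including those with $i=j$. Each has covariance at most $\E[Z_iZ_j]\leq1/m$. Therefore
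\begin{equation}
\label{eqn:upper}
{\rm Var}(Z)\leq \frac{kD}{m}.
\end{equation}

If $\bx=\lambda\bv_j$ with $\lambda\in\Z_m^*$, then $Z_j=1$ and every other $Z_i$ is $0$. Such an $\bx$ thus determines $j$, and it then determines $\lambda$ because $\bv_j$ is primitive. So $Z=1$ for at least $k\varphi(m)$ values of $\bx$, which gives
\begin{equation}
\label{eqn:lower}
{\rm Var}(Z)\geq\frac{k\varphi(m)}{m^n}\Big(\frac km-1\Big)^2.
\end{equation}
Comparing (\ref{eqn:upper}) with (\ref{eqn:lower}) yields (\ref{eqn:variance}).
\end{proof}

\subsection{On Matching Families in $\Z_{pq}^n$}

\begin{theorem}
\label{thm:main}
Let $n\geq1$ and let $m=pq$ for primes $p<q$. Then
\begin{equation*}
k(m,n)\leq 8m^{n/2}q^{n/4}=8(q/p)^{n/8}m^{0.625n}.
\end{equation*}
In particular, if $n$ is fixed, $p\rightarrow\infty$ and $p/q\rightarrow1$, then $k(m,n)\leq(8+o(1))m^{0.625n}$, and (\ref{eqn:target}) holds.
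\end{theorem}

\begin{proof}
For $n=1$ there are four equivalence classes modulo $m$, those of $0$, $1$, $p$ and $q$. So $k(m,1)\leq4$ by Lemma~\ref{lem:class}.

Let $n\geq2$. Any squarefree $m>1$ with at most two prime factors satisfies $m/\varphi(m)\leq 2\cdot\frac32=3$ and $m\leq m^{n/2}$. For such $m$, Lemma~\ref{lem:variance} gives
\begin{equation}
\label{eqn:step}
k(m,n)\leq m+\sqrt{3Dm^n}\leq3\sqrt D\,m^{n/2}.
\end{equation}
For a prime modulus $r$ we have $D=k(1,n)=1$, so $k(r,n)\leq3r^{n/2}$. For $m=pq$ we therefore have
\begin{equation*}
D=k(p,n)+k(q,n)\leq6q^{n/2}.
\end{equation*}
Substituting this in (\ref{eqn:step}) proves the theorem, as $3\sqrt6<8$.
\end{proof}

\section{Concluding Remarks}
\label{sec:con}

The proof above applies Lemma~\ref{lem:class} to the $\bu_i$ only. A character sum lets us apply it to the $\bv_i$ as well, and this removes the factor $q^{n/4}$. As in \cite{BDL14,DH13}, we sort characters by their order and use the standard bilinear estimate for the inner product (see \cite{CG88}). Those papers select one character with large bias and pass to a subfamily. We instead estimate all characters of a given order together, by averaging over unit multiples. Similar averaging is familiar from dot product problems over finite fields \cite{HI08}. To our knowledge the following bound is new for composite $m$.

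\begin{theorem}
\label{thm:half}
For squarefree $m>1$ and $n\geq2$,
\begin{equation}
\label{eqn:recursion}
k(m,n)\leq m+\sum_{d\mid m,\ d>1}d^{n/2}\,k(m/d,n).
\end{equation}
Consequently, $k(pq,n)\leq6(pq)^{n/2}$ for all distinct primes $p,q$ and all $n\geq1$.
\end{theorem}

\begin{proof}
Take a family of size $k=k(m,n)$ as in Lemma~\ref{lem:primitive}, and write $e(z)=\exp(2\pi\sqrt{-1}\,z)$. For $d\mid m$ with $d>1$, let
\begin{equation*}
T_d=\sum_{s\in\Z_d^*}\ \sum_{i,j\in[k]}e\big(s\ip{\bu_i}{\bv_j}/d\big).
\end{equation*}
Exactly $k$ of the products $\ip{\bu_i}{\bv_j}$ vanish. Using orthogonality of characters, and then writing each $t/m$ in lowest terms, we get
\begin{equation}
\label{eqn:count}
mk=\sum_{t=0}^{m-1}\sum_{i,j}e\big(t\ip{\bu_i}{\bv_j}/m\big)
=k^2+\sum_{d\mid m,\ d>1}T_d.
\end{equation}

Fix $d$. For $\bx\in\Z_d^n$, let $f(\bx)$ be the number of $\bu_i$, and $g(\bx)$ the number of $\bv_j$, that are equivalent to $\bx$ modulo $d$. By primitivity, each $\bu_i$ and each $\bv_j$ has $\varphi(d)$ distinct unit multiples modulo $d$. Each $s\in\Z_d^*$ is a product of two units in $\varphi(d)$ ways. Hence
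\begin{equation*}
\varphi(d)\,T_d=\sum_{\bx,\by\in\Z_d^n}f(\bx)g(\by)\,e\big(\ip{\bx}{\by}/d\big).
\end{equation*}
The matrix $\big(e(\ip{\bx}{\by}/d)\big)_{\bx,\by}$ is $d^{n/2}$ times a unitary matrix, so the right side has absolute value at most $d^{n/2}\|f\|_2\|g\|_2$. Both $f$ and $g$ sum to $k\varphi(d)$ and, by Lemma~\ref{lem:class}, are bounded by $k(m/d,n)$. So $\|f\|_2^2$ and $\|g\|_2^2$ are at most $k\varphi(d)\,k(m/d,n)$, and
\begin{equation*}
|T_d|\leq k\,d^{n/2}\,k(m/d,n).
\end{equation*}
Inserting this in (\ref{eqn:count}) and dividing by $k$ proves (\ref{eqn:recursion}).

For a prime $r$, (\ref{eqn:recursion}) reads $k(r,n)\leq r+r^{n/2}\leq2r^{n/2}$. For $m=pq$ it then gives
\begin{equation*}
k(m,n)\leq m+2m^{n/2}+2m^{n/2}+m^{n/2}\leq6m^{n/2}.
\end{equation*}
The case $n=1$ follows from $k(pq,1)\leq4$.
\end{proof}

By induction, (\ref{eqn:recursion}) gives $k(m,n)=O(m^{n/2})$ for all squarefree $m$ with a bounded number of prime factors. The constant grows with that number, and our lemmas use that $m$ is squarefree, so this does not settle the conjecture of \cite{DGY11} for arbitrary moduli.

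\end{document}
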